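\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pp}{\mathsf p}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{Weakly noncollapsed CD spaces without the Riemannian condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that if a $CD(K,2)$ or $MCP(K,2)$ space $(X,d,m)$ is homeomorphic to a surface, then $m$ is a constant multiple of $\HH^2$. The space may branch and need not be infinitesimally Hilbertian. In higher dimensions we reach the same conclusion for continuous Finsler metrics with half a derivative and arbitrary tangent norms.
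\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

De Philippis and Gigli \cite{DG} call an $RCD(K,n)$ space $(X,d,m)$ \emph{noncollapsed} when $m=\HH^n$, and \emph{weakly noncollapsed} when $m\ll\HH^n$. They conjectured that the two classes differ only by constant factors in the measure. Kapovitch and Ketterer \cite{KK} verified this under an upper curvature bound (see also \cite{KKK}), Han \cite{Han} for smooth Riemannian manifolds with boundary, Honda \cite{Hon} for compact spaces, and Brena--Gigli--Honda--Zhu \cite{BGHZ} for all $RCD$ spaces. Converse statements, which start from $m=\HH^n$, were recently obtained in \cite{BG,Ren}.

Neither notion involves the Riemannian condition. We use the same terms for $CD(K,n)$ spaces and for the larger class of $MCP(K,n)$ spaces, and ask the same question: \emph{is the measure of a weakly noncollapsed space a constant multiple of $\HH^n$?} The theorem of \cite{KK} is stated for $CD(K,n)$ spaces, but there the upper curvature bound makes the space infinitesimally Hilbertian. The proof in \cite{BGHZ} rests on the linear heat flow and on the Hessian.

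Much less is known without these tools. For a smooth, strongly convex Finsler metric with a smooth measure, $CD(K,n)$ forces the $S$-curvature to vanish \cite{Oh2}, and the question becomes one about this tensor; compare \cite{Oh3}. The strongest general result we know of is the theorem of Li \cite{Li}, improving on \cite{MMR}, that weakly noncollapsed $MCP$ spaces are rectifiable. It gives no information on the density. The finer structure theorems of \cite{FT,HY} assume conditions of sectional curvature type.

Our main result answers the question for all surfaces. Nothing is assumed about the regularity of the metric or the measure, not even weak noncollapsing.

\begin{theorem}\label{main-thm}
Let $(X,d,m)$ be an $MCP(K,2)$ space, for instance a $CD(K,2)$ space, with $\supp m=X$. Suppose that $X$ is homeomorphic to a $2$-manifold, possibly with boundary. Then $m=c\,\HH^2$ for some $c\in(0,\infty)$.
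\end{theorem}

The density of $\HH^2$ is then $1$ almost everywhere, so the Bishop--Gromov inequality gives an absolute volume bound.

\begin{corollary}
Up to a constant factor, a metric surface $(X,d)$ carries at most one $MCP(K,2)$ measure of full support. If there is one, then $\HH^2(B_r(x))$ is at most the area of an $r$-ball in the model surface of curvature $K$, for all $x$ and $r$.
\end{corollary}

In higher dimensions we need some regularity of the metric in the base point. We need none in the direction, so the unit balls may have corners and flat faces.

\begin{theorem}\label{finsler-thm}
Let $n\ge2$ and let $(X,d,m)$ be an $MCP(K,n)$ space with $\supp m=X$. Suppose that a connected open set of full measure is covered by charts $U\subset\R^n$ in which $d$ is locally the length metric of a continuous family of norms $F(x,\cdot)$, and that
\begin{equation}\label{half}
\int_{S^{n-1}}\int_Q|F(x+h\xi,\xi)-F(x,\xi)|^2\,dx\,d\xi=o(h)\qquad\text{as }h\to0
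\end{equation}
for every compact $Q\subset U$. Then $m=c\,\HH^n$ for some $c\in(0,\infty)$.
\end{theorem}

Condition \eqref{half} holds if the continuous functions $F(\cdot,\xi)$, $|\xi|=1$, are locally bounded in $C^{\alpha}$ for some $\alpha>1/2$, or in $H^{1/2}$, or in $BV$. By \cite[Theorem 1.1]{KKK}, the last case includes the spaces treated in \cite{KK}.

Both proofs start from an estimate valid in every weakly noncollapsed space. Let $v(r)$ be the volume of an $r$-ball in the model space, and put
\[
\theta(x)=\lim_{r\to0}\frac{m(B_r(x))}{v(r)},\qquad
\delta(x,r)=1-\frac{m(B_r(x))}{\theta(x)\,v(r)}\in[0,1].
\]
We show that $\delta(x,r)/r$ bounds the slope of $\log\theta$ smoothed at scale $r$. This has the following consequence.

\begin{theorem}\label{criterion}
Let $(X,d,m)$ be a weakly noncollapsed $MCP(K,n)$ space with $n\ge2$ and $\supp m=X$. Let $U\subset X$ be open and connected. If
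\[
\liminf_{r\to0}\frac1r\int_Q\delta(x,r)\,dm(x)=0
\]
for every compact $Q\subset U$, then $m|_U$ is a constant multiple of $\HH^n|_U$.
\end{theorem}

\begin{remark}
We do not settle the question in full. We leave it open for $n\ge3$ outside the scope of Theorems \ref{finsler-thm} and \ref{criterion}. For $n=2$ we do not know whether every weakly noncollapsed $MCP(K,2)$ space is a surface.
\end{remark}

Let us explain the idea. Move the center $x$ of a ball of radius $r$ along a curve. Mass enters the ball at the front and leaves it at the back. The measure contraction property bounds each of the two rates by its model value, computed from $\theta(x)$ and the tangent norm at $x$. The two model values agree, because the norm is symmetric. Hence the volume of the ball changes only to the extent that these bounds fail to be attained. The task is to show that the relative error is $o(r)$.

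For a noncollapsed $RCD$ space without boundary this is the vanishing of the metric-measure boundary of Kapovitch--Lytchak--Petrunin \cite{KLP}. It was proved in \cite{BMS} by means of Hessian estimates, which we do not have. Instead we move the ball along a circle centered at a point $o$. The ball then sweeps out an annulus of width $2r$, and for \emph{every} normed plane this agrees with the model rate. The agreement is a form of Cauchy's formula. We were led to it by the work of Burago and Ivanov \cite{BI} on two-dimensional Busemann area. The remaining error comes from the places where geodesics from $o$ end. We show that, up to an arbitrarily small amount, it is carried by a set of finite length. Almost every circle meets that set in finitely many points, and we go around these points on smaller circles.

Section \ref{sec:prelim} collects the background. Section \ref{sec:structure} contains the estimates valid in all dimensions and the proof of Theorem \ref{criterion}. Theorem \ref{main-thm} is proved in Section \ref{sec:main}, and Theorem \ref{finsler-thm} in Section \ref{sec:finsler}.

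\section{Preliminaries}\label{sec:prelim}

\subsection{Measure contraction property}
Throughout, $(X,d)$ is a complete separable length space with more than one point, and $m$ is a Borel measure of full support which is finite on bounded sets. We write $d_y=d(y,\cdot)$. Open balls, closed balls and spheres are denoted by $B_r(y)$, $\bar B_r(y)$ and $S_r(y)$. The volume of the Euclidean unit ball is $\omega_n$.

We use the condition $MCP(K,n)$ of Ohta \cite{Oh1}. It follows from $CD(K,n)$ without any non-branching assumption \cite{Raj}. After decreasing $K$ and rescaling we may take $K=-(n-1)$; decreasing $K$ changes $\delta$ only by $O(r^2)$. Put
\[
b_\tau(\ell)=\tau\Big(\frac{\sinh\tau\ell}{\sinh\ell}\Big)^{n-1},\qquad
v(r)=n\omega_n\int_0^r\sinh^{n-1}s\,ds .
\]
The condition then reads as follows. For every $x\in X$ and every bounded Borel set $A$ with $m(A)>0$ there is a measure $\Pi$ on constant speed geodesics $\gamma\colon[0,1]\to X$ with $\gamma_0=x$ such that
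\begin{equation}\label{mcp}
(\ev_1)_\#\Pi=m|_A,\qquad (\ev_\tau)_\#\big(b_\tau(\ell)\,\Pi\big)\le m\quad(0<\tau\le1).
\end{equation}
Here $\ev_\tau(\gamma)=\gamma_\tau$ and $\ell$ is the length of $\gamma$. We call $\Pi$ a \emph{contraction of $A$ to $x$}. We will use the elementary bounds
\begin{equation}\label{btau}
\tau^n\big(1-n(1-\tau)\ell^2\big)\le b_\tau(\ell)\le\tau^n .
\end{equation}

By the Bishop--Gromov inequality \cite[Theorem 5.1]{Oh1}, the ratio $m(B_r(x))/v(r)$ is nonincreasing in $r$. Thus $m$ is locally doubling, spheres have measure zero, and $X$ is proper and geodesic. Letting $\tau\to1$ in \eqref{mcp} shows that almost every point lies in the interior of a geodesic.

\subsection{Density and Hausdorff measure}
The limit $\theta(x)\in(0,\infty]$ exists at every point and is locally bounded away from zero. If $\theta\ge t$ on a Borel set $A$ then $m(A)\ge t\HH^n(A)$, and if $\theta\le t$ on $A$ then $m(A)\le2^nt\HH^n(A)$; see \cite[Section 2.4]{AT}. Hence $\HH^n\ll m$ and $\HH^n(\{\theta=\infty\})=0$. Also, $X$ is weakly noncollapsed exactly when $\theta<\infty$ a.e.

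On $B_s(x)$ we have $\theta\ge m(B_s(x))/v(2s)$. Therefore
\begin{equation}\label{upperreg}
\HH^n(B_s(x))\le v(2s)\,\frac{m(B_s(x)\cap\{\theta<\infty\})}{m(B_s(x))}\le v(2s).
\end{equation}
At density points of $\{\theta=\infty\}$ the middle term is $o(s^n)$. This proves:

\begin{lemma}\label{auto}
If $\limsup_{s\to0}s^{-n}\HH^n(B_s(x))>0$ for $m$-a.e.\ $x$, then $m\ll\HH^n$.
\end{lemma}

We also need Eilenberg's inequality \cite[2.10.25]{Fed}. For $k=1,2$ and $A\subset X$ it gives
\begin{equation}\label{eil}
\int^*\HH^{k-1}(A\cap S_t(o))\,dt\le2\,\HH^k(A).
\end{equation}

\subsection{Calculus on rectifiable spaces}

\begin{theorem}[Li, \cite{Li}]
If an $MCP(K,n)$ space with $n>1$ has $\theta<\infty$ a.e., then $n$ is an integer and almost all of $X$ is covered by countably many Lipschitz images of measurable subsets of $\R^n$.
\end{theorem}

For a norm $\|\cdot\|_x$ on $\R^n$, let $\B_x$ be its unit ball. Let $\LL_x$ be Lebesgue measure normalized so that $\LL_x(\B_x)=\omega_n$.

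\begin{proposition}\label{charts}
Let $X$ be a weakly noncollapsed $MCP(K,n)$ space. Then $m=\theta\HH^n$. Almost all of $X$ is covered by disjoint compact sets $A_i$, with Lipschitz maps $\phi_i\colon X\to\R^n$, such that the following holds for a.e.\ $x\in A_i$. We have $\theta(x)<\infty$, and there is a norm $\|\cdot\|_x$ such that, with $\xi(y)=\phi_i(y)-\phi_i(x)$:
\begin{enumerate}[(a)]
\item $d(y,z)=\|\xi(y)-\xi(z)\|_x+o(d(x,y)+d(x,z))$;
\item the image of $s^{-n}m|_{B_s(x)}$ under $\xi/s$ converges weakly to $\theta(x)\LL_x|_{\B_x}$ as $s\to0$;
\item $d_y$ is differentiable at $x$ for $m$-a.e.\ $y$.
\end{enumerate}
Here $w$ is called differentiable at $x$ if $w(y)=w(x)+D_xw(\xi(y))+o(d(x,y))$ for a covector $D_xw$. Every Lipschitz function is differentiable a.e. For a Lipschitz map $\Phi=(w_1,\dots,w_n)\colon X\to\R^n$ and a Borel function $g\ge0$,
\begin{equation}\label{area}
\int g\,|Dw_1\wedge\dots\wedge Dw_n|\,d\HH^n=\int_{\R^n}\sum_{x\in\Phi^{-1}(z)}g(x)\,dz,
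\end{equation}
where the determinant at $x$ is taken with respect to $\LL_x$.
\end{proposition}

\begin{proof}
By Kirchheim's theorems \cite{Kir} we can choose $\phi_i$ bi-Lipschitz on $A_i$, with the following two properties. At a.e.\ $x\in A_i$, (a) holds for $y,z\in A_i$. Moreover, $\HH^n|_{A_i}$ has density one with respect to $\LL_x$ in the chart at $\phi_i(x)$. Extend $\phi_i$ to $X$.

Since $m$ is doubling, a.e.\ $x\in A_i$ is a density point of $A_i$. At such a point every $y$ is within $o(d(x,y))$ of $A_i$. This gives (a) for all $y,z$. In the same way Rademacher's theorem on $\phi_i(A_i)$ gives differentiability, and (c) follows by Fubini's theorem. At Lebesgue points of the density of $(\phi_i)_\#(m|_{A_i})$ we obtain (b), and with it $m=\theta\HH^n$. Finally, \eqref{area} is the Euclidean area formula on the sets $\phi_i(A_i)$, because null sets have null images.
\end{proof}

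Points $x$ with these properties will be called \emph{regular}. At a regular point, (a) and (b) show that the local slope $\lip w(x)$ of a differentiable function equals the dual norm of $D_xw$. In particular $D_xd_y$ is a unit covector whenever it exists and $y\ne x$.

\subsection{Plane topology}
We use two classical facts; see \cite[\S\S57, 61]{Kur} and \cite[Section 4.4]{AT}.
\begin{enumerate}[(T1)]
\item Let $C$ be a continuum in a closed disc or in the sphere. Then every component of the complement of $C$ has connected relative boundary.
\item A continuum of finite length is locally connected. A locally connected continuum which separates two points of the sphere contains a Jordan curve which separates them.
\end{enumerate}

\section{Structure theory of weakly noncollapsed MCP spaces}\label{sec:structure}

In this section $X$ is a weakly noncollapsed $MCP(K,n)$ space, and $c,C$ denote positive constants.

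\subsection{The distribution of directions}
Fix a regular point $x$ and write $\|\cdot\|=\|\cdot\|_x$. For a.e.\ $\xi$ the norm has a differential $\pp(\xi)$. It is the only covector $p$ with $\|p\|_*\le1$ and $p(\xi)=\|\xi\|$. Let $\sigma_x$ be the image of $\omega_n^{-1}\LL_x|_{\B_x}$ under $\pp$. This is a probability measure on the dual unit sphere, and it is invariant under $p\mapsto-p$.

Put $p_y=-D_xd_y$. Let $\Lambda_x$ be the image of $m$ under $y\mapsto(d(x,y),p_y)$.

The next proposition replaces the Jacobian estimate for the exponential map. Differentiating distance functions along a blown-up contraction is also the method of \cite{Li}.

\begin{proposition}\label{key}
Let $x$ be a regular point.
\begin{enumerate}[i)]
\item $\Lambda_x\le\theta(x)\,dv\otimes\sigma_x$.
\item As $r\to0$, the image of $r^{-n}m|_{B_r(x)}$ under $y\mapsto(\xi(y)/r,p_y)$ converges weakly to the image of $\theta(x)\LL_x|_{\B_x}$ under $\xi\mapsto(\xi,\pp(\xi))$.
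\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Pi$ be a contraction of $B_R(x)$ to $x$. For $\Pi$-a.e.\ $\gamma$ the covector $p=p_{\gamma_1}$ is defined. Put $\xi_\tau=\xi(\gamma_\tau)/\tau$. We have $d(x,\gamma_\tau)=\tau\ell$ and $d_{\gamma_1}(\gamma_\tau)=\ell-\tau\ell$. Hence $\xi_\tau$ is uniformly bounded, and
\begin{equation}\label{norming}
\|\xi_\tau\|\to\ell,\qquad p(\xi_\tau)\to\ell\qquad\text{as }\tau\to0 .
\end{equation}
Also $\tau^{-n}b_\tau(\ell)\to j(\ell):=(\ell/\sinh\ell)^{n-1}$ uniformly.

Let $\eta$ be a subsequential weak limit of the images of $\tau^{-n}b_\tau\Pi$ under $(\xi_\tau,\ell,p)$. Its $(\ell,p)$-marginal is $j(\ell)\Lambda_x|_{\{\ell<R\}}$. By \eqref{mcp} and Proposition \ref{charts}(b), its $\xi$-marginal is at most $\theta(x)\LL_x$. By \eqref{norming} it is concentrated on $\{\|\xi\|=\ell=p(\xi)\}$. So $(\ell,p)=(\|\xi\|,\pp(\xi))$ holds $\eta$-a.e. Therefore
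\[
j(\ell)\,\Lambda_x|_{\{\ell<R\}}\le\theta(x)\,n\omega_n\ell^{n-1}d\ell\otimes\sigma_x .
\]
Since $R$ is arbitrary, this is i).

For ii) put $r=\tau R$. The function $d_{\gamma_1}-d_{\gamma_\tau}$ has a maximum at $x$. Hence $p_{\gamma_\tau}=p_{\gamma_1}$ for $\Pi$-a.e.\ $\gamma$. Split $m|_{B_r(x)}$ into $(\ev_\tau)_\#(b_\tau\Pi)$ and a nonnegative remainder, and apply \eqref{norming} to the first part. We get
\[
\limsup_{r\to0}\frac1{r^{n+1}}\int_{B_r(x)}\big|d(x,y)-p_y(\xi(y))\big|\,dm(y)
\le C\Big(\omega_n\theta(x)-\frac1{R^{n}}\int_{B_R(x)}j(d_x)\,dm\Big).
\]
The right side tends to $0$ with $R$. So every limit of the measures in ii) is concentrated on $\{p(\xi)=\|\xi\|\}$. Its first marginal is $\theta(x)\LL_x|_{\B_x}$, and this determines it.
\end{proof}

By i), the measure
\[
G_x=\theta(x)\,dv\otimes\sigma_x-\Lambda_x
\]
is nonnegative, and $G_x(\{\ell<r\})=\theta(x)v(r)\delta(x,r)$.

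\subsection{The smoothed density}
For $0<r\le1$ define
\[
k_r(x,y)=a_nr^{-n}\Big(1-\frac{d(x,y)}r\Big)_+^2,\qquad u_r(x)=\int k_r(x,y)\,dm(y),
\]
where $a_n\int_{\R^n}(1-|\xi|)_+^2\,d\xi=1$. The function $u_r$ is positive and locally Lipschitz. It can also be written as
\begin{equation}\label{layer}
u_r(x)=2a_nr^{-n-1}\int_0^r(1-s/r)\,m(B_s(x))\,ds .
\end{equation}
Hence $u_r\le C\theta$, and locally $u_r\ge c$. Moreover $u_r(x)\to\theta(x)$ at \emph{every} point $x$.

\begin{proposition}\label{gradient}
At every regular point $x$ the function $u_r$ is differentiable, and
\begin{gather}
D_xu_r=-2a_nr^{-n-1}\int(1-\ell/r)_+\,p\;dG_x(\ell,p),\label{du}\\
\lip\log u_r(x)\le C\,\delta(x,r)/r,\label{dlog}\\
\log\frac{\theta(x)}{u_r(x)}\ge c\,\delta(x,r/2)-Cr^2.\label{deficit}
\end{gather}
Here $c$ and $C$ depend only on $n$.
\end{proposition}

\begin{proof}
By Proposition \ref{charts}(c) and dominated convergence,
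\[
D_xu_r=2a_nr^{-n-1}\int(1-\ell/r)_+\,p\;d\Lambda_x .
\]
Since $\int p\,d\sigma_x=0$, this equals the right side of \eqref{du}. The two expressions together give
\[
\|D_xu_r\|_*\le Cr^{-n-1}m(B_r(x))\min\Big\{1,\frac{\delta(x,r)}{1-\delta(x,r)}\Big\}.
\]
By doubling, $u_r(x)\ge cr^{-n}m(B_r(x))$, and \eqref{dlog} follows.

Now substitute $m(B_s(x))=\theta(x)v(s)(1-\delta(x,s))$ in \eqref{layer}. As $\delta(x,s)$ is nondecreasing in $s$, we obtain $u_r/\theta\le1+Cr^2-c\,\delta(x,r/2)$. This implies \eqref{deficit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $B=B_R(o)$ and $Q=\bar B_{2R}(o)\subset U$, with $R\le1$. Put $w=\log u_r$. For $x\in B$ we integrate $\lip w$ along a contraction of $B$ to $x$. By \eqref{mcp},
\[
\int_B|w(y)-w(x)|\,dm(y)\le C\int_0^1\tau^{-n}\int_{Q\cap B_{2R\tau}(x)}\lip w\,dm\,d\tau .
\]
Integrate this in $x$ with respect to $\HH^n$, and use \eqref{upperreg} and \eqref{dlog}. The result is
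\[
\int_B\int_B|w(y)-w(x)|\,dm(y)\,d\HH^n(x)\le C\int_Q\lip w\,dm\le\frac Cr\int_Q\delta(x,r)\,dm(x).
\]
By Fatou's lemma $\theta$ is a.e.\ constant on $B$. Since $U$ is connected and $m=\theta\HH^n$, the theorem follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

{\bf 0.} Let $X$ be as in Theorem \ref{main-thm}. We first check that $X$ is weakly noncollapsed and that $m(\partial X)=0$.

Almost every $x$ is the midpoint of a unit speed geodesic $\gamma\colon[-\eps,\eps]\to D$, where $D$ is a neighborhood of $x$ homeomorphic to a closed disc. The points $\gamma(\pm\eps)$ are joined by a path in $D\setminus\{x\}$. So for small $s$ they lie in the same component of $D\setminus\bar B_s(x)$. By (T1) the boundary of this component in $D$ is a connected subset of $S_s(x)$, and it contains $\gamma(\pm s)$. Thus $\HH^1(S_s(x))\ge2s$. By \eqref{eil}, $\HH^2(B_s(x))\ge s^2/2$ for small $s$. Lemma \ref{auto} gives $m\ll\HH^2$, so the results of Section \ref{sec:structure} apply.

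Suppose that a regular point $x$ lies on $\partial X$. By Proposition \ref{charts}(a) it has a neighborhood $N$ such that $N\setminus\{x\}$ is simply connected and $\xi\ne0$ on $N\setminus\{x\}$. By (b), for small $s$ we can choose points $z_j$ with $\xi(z_j)/s$ close to a fine, cyclically ordered subset of $\partial\B_x$. By (a), the geodesics joining consecutive points are much shorter than $s$. They form a loop in $N\setminus\{x\}$ whose image under $\xi$ winds once around $0$. This is a contradiction. Hence $m(\partial X)=0$.

\medskip
{\bf 1.} In this step we choose the circles along which we will move.

Fix an interior point $o$, an open neighborhood $W$ of $o$ homeomorphic to $\R^2$, and $T_0<1/2$ with $\bar B_{2T_0}(o)\subset W$. For $0<t\le T_0$ let $\Omega_t$ be the unbounded component of $W\setminus\bar B_t(o)$. Put
\[
E=\bar B_{T_0}(o)\cap\bigcap_{0<t<T_0}\big(\bar B_t(o)\cup\Omega_t\big).
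\]
The set $E$ is compact. A point $x\in\bar B_{T_0}(o)$ lies in $E$ exactly when $x\in\Omega_t$ for all $0<t<d_o(x)$. It follows that \emph{every geodesic from $o$ to a point of $E$ lies in $E$}. It also follows that $\partial\Omega_t\subset E\cap S_t(o)$.

By \eqref{upperreg} and \eqref{eil}, for a.e.\ $t$ the sphere $S_t(o)$ has finite length and $\theta$ is finite at $\HH^1$-a.e.\ point of it. From now on only such $t$ are considered. By (T1) and (T2), $\partial\Omega_t$ contains a Jordan curve $\alpha_t=\alpha_t(o)$ which has $B_t(o)$ inside and $\Omega_t$ outside. As $t\to0$, the curve $\alpha_t$ and its inside shrink to $o$. No measurability of $t\mapsto\alpha_t$ will be needed.

Fix $T<T_0$ and put $A=\{T/5\le d_o\le3T/5\}$. Let $r<T/100$ be so small that $\diam\alpha_t>2r$ for all $t\ge T/6$. For $y\in E\cap A$ define
\[
e_r(y)=d_o(y)+r-\max_{E\cap\bar B_r(y)}d_o\ \in[0,r].
\]
This Borel function vanishes if a geodesic from $o$ to $y$ continues in $E$ for a further length $r$.

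\begin{lemma}\label{cross}
Let $y\in E\cap A$, $0<a\le r$ and $d_o(y)-a<t<d_o(y)+a-e_r(y)$. Then $\alpha_t$ meets $B_a(y)$, and it meets $S_a(y)$ in at least two points.
\end{lemma}

\begin{proof}
Choose $a'<a$ for which the two inequalities on $t$ still hold. Let $z\in E\cap\bar B_r(y)$ realize the maximum in the definition of $e_r(y)$. On a geodesic from $y$ to $z$ pick $z'$ with $d(y,z')\le a'$ and $d(z',z)\le r-a'$. Between $z'$ and $z$ we have
\[
d_o\ge d_o(z)-(r-a')=d_o(y)+a'-e_r(y)>t .
\]
Since $z\in\Omega_t$, also $z'\in\Omega_t$. The connected set $\bar B_{a'}(y)$ meets $B_t(o)$ as well, so it meets $\alpha_t$. The Jordan curve $\alpha_t$ is too large to lie in $\bar B_a(y)$. Hence it meets $S_a(y)$ at least twice.
\end{proof}

Apply the lemma with $e_a$ in place of $e_r$. For $d_o(y)-a<t<d_o(y)$ it gives $\HH^1(\alpha_t\cap B_{2a}(y))\ge a$. By \eqref{eil} and the local lower bound for $\theta$,
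\begin{equation}\label{thick}
m(E\cap B_{2a}(y))\ge c\,a^2\qquad(y\in E\cap A,\ a\le r).
\end{equation}

\medskip
{\bf 2.} We now bound the variation of $\theta$ along the circles in terms of $e_r$. The following identity is the reason that the tangent norms play no role.

\begin{lemma}\label{cauchy}
For every norm on $\R^2$ and every unit covector $q$,
\[
\int|p\wedge q|\,d\sigma_x(p)=\frac2\pi .
\]
\end{lemma}

\begin{proof}
Choose linear coordinates with $\LL_x=d\xi_1d\xi_2$ and $q(\xi)=\xi_2$. Then $|\pp(\xi)\wedge q|=\big|\partial_1\|\xi\|\big|$. Since $q$ is a unit covector, the convex function $\xi_1\mapsto\|\xi\|$ has minimum $|\xi_2|$. Hence
\[
\int_{\B_x}\big|\partial_1\|\xi\|\big|\,d\xi=\int_{-1}^12(1-|\xi_2|)\,d\xi_2=2 .
\]
Divide by $\LL_x(\B_x)=\pi$.
\end{proof}

Write $q=D_xd_o$. Apply \eqref{area} to the map $(d_y,d_o)$, where $y\in E\cap A$. By Lemma \ref{cross},
\[
\int_{E\cap B_r(y)}|D_xd_y\wedge q|\,d\HH^2(x)\ge\int_0^r2\big(2a-e_r(y)\big)\,da=2r^2-2r\,e_r(y).
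\]
Let $g\colon X\to[0,1]$ be a Lipschitz function which vanishes outside $A$. Multiply by $g(y)$ and integrate over $y\in E$. Then enlarge the left side by allowing all $y\in X$. This gives
\begin{equation}\label{count}
\int_E\int_{B_r(x)}g(y)\,|p_y\wedge q|\,dm(y)\,d\HH^2(x)\ge\int_Eg\,(2r^2-2r\,e_r)\,dm .
\end{equation}

We claim that replacing $g(y)$ by $g(x)$ changes the left side by $o(r^3)$. Indeed, consider
\[
r^{-3}\int_{B_r(x)}\big(g(y)-g(x)\big)|p_y\wedge q|\,dm(y).
\]
This is bounded by $C\theta(x)$, which is $\HH^2$-integrable on $E$. By Proposition \ref{key}\,ii), for a.e.\ $x$ it converges to
\[
\theta(x)\int_{\B_x}D_xg(\xi)\,|\pp(\xi)\wedge q|\,d\LL_x(\xi).
\]
The integrand is odd, so the limit is $0$. Dominated convergence proves the claim.

Put $\Gamma_r(x)=\int_{\{\ell<r\}}|p\wedge q|\,dG_x$. By Lemma \ref{cauchy},
\[
\int_{B_r(x)}|p_y\wedge q|\,dm(y)=\frac2\pi\,\theta(x)v(r)-\Gamma_r(x).
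\]
Since $m=\theta\HH^2$ and $v(r)=\pi r^2+O(r^4)$, the terms of order $r^2$ in \eqref{count} cancel. We are left with
\[
\int_Eg\,\Gamma_r\,d\HH^2\le2r\int_Eg\,e_r\,dm+o(r^3).
\]
By \eqref{du} we have $|D_xu_r\wedge q|\le2a_2r^{-3}\Gamma_r(x)$. Therefore
\begin{equation}\label{tangential}
\limsup_{r\to0}\int_Eg\,|Du_r\wedge Dd_o|\,d\HH^2\le4a_2\limsup_{r\to0}\frac1{r^2}\int_Eg\,e_r\,dm .
\end{equation}

Define
\[
J_g(t)=\liminf_{k\to\infty}\int_\R\ \sum_{x\in E\cap S_t(o),\ u_{1/k}(x)=w}g(x)\;dw .
\]
By \eqref{area} for the map $(u_r,d_o)$, Fatou's lemma and \eqref{tangential},
\begin{equation}\label{star}
\int J_g(t)\,dt\le4a_2\limsup_{r\to0}\frac1{r^2}\int_Eg\,e_r\,dm .
\end{equation}

Consider finitely many arcs of $\alpha_t$ with disjoint interiors, on all of which $g=1$. Let $z_j,z_j'$ be their endpoints. The intermediate value theorem gives
\begin{equation}\label{arcs}
\liminf_{k\to\infty}\sum_j|u_{1/k}(z_j)-u_{1/k}(z_j')|\le J_g(t).
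\end{equation}
Recall that $u_r\to\theta$ everywhere. So wherever $\theta$ is finite, $J_g(t)$ bounds its pointwise variation along such arcs.

\medskip
{\bf 3.} Next we show that $\theta$ has bounded variation along almost every circle.

Put $E_T=E\cap B_T(o)$ and $M(T)=m(E_T)$. This number is positive by \eqref{eil}, since $E$ contains the curves $\alpha_t$. Let $\Pi$ be a contraction of $E_T$ to $o$. Its geodesics lie in $E$, so
\[
\mu_\tau=\frac1{1-\tau}\Big(m|_{E_{\tau T}}-(\ev_\tau)_\#(b_\tau\Pi)\Big)
\]
is a nonnegative measure on $E$. By \eqref{btau},
\begin{equation}\label{mass}
0\le\mu_\tau(E)\le\frac{M(\tau T)-\tau^2M(T)}{1-\tau}+2T^2M(T).
\end{equation}
In particular $\kappa(T)=\limsup_{\tau\to1}\mu_\tau(E)$ is finite.

Let $N_r=\{y\in E\cap A:e_r(y)>0\}$ and $\tau=1-5r/T$. If $\gamma_1\in E_T$ and $\gamma_\tau\in A$, then $\gamma$ continues beyond $\gamma_\tau$ for a length at least $r$. Thus $(\ev_\tau)_\#\Pi$ does not charge $N_r$, and $m(N_r)=(1-\tau)\mu_\tau(N_r)$. Hence
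\begin{equation}\label{dead}
\limsup_{r\to0}\frac{m(N_r)}r\le\frac{5\kappa(T)}T .
\end{equation}

Choose $g$ equal to $1$ on $\{T/4\le d_o\le T/2\}$. Since $e_r\le r$, \eqref{star} and \eqref{dead} give
\begin{equation}\label{bv}
\int_{T/4}^{T/2}J_g(t)\,dt\le20a_2\,\frac{\kappa(T)}T .
\end{equation}
The function $\theta$ is finite at some point of $\alpha_t$. By \eqref{arcs}, for a.e.\ $t\in(T/4,T/2)$ it is finite everywhere on $\alpha_t$, and its variation along $\alpha_t$ is at most $J_g(t)<\infty$.

If $\theta(o)<\infty$, the same estimate says more on small circles.

\begin{lemma}\label{nojump}
Let $z$ be an interior point with $\theta(z)<\infty$. If $\theta$ has finite limits at $z$ along two arcs issuing from $z$, then these limits are equal.
\end{lemma}

\begin{proof}
Apply the above with $o=z$, and put $f(T)=M(T)/T^2$. This function is continuous, and it is bounded because $\theta(z)<\infty$. By \eqref{mass}, its upper left Dini derivative is at most $2Tf(T)$. So $e^{-T^2}f(T)$ is nonincreasing and bounded. Hence $f$ has points of differentiability $T_k\to0$ with $T_kf'(T_k)\to0$. At these points \eqref{mass} gives
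\[
\kappa(T_k)/T_k^2\le-T_kf'(T_k)+2T_k^2f(T_k)\to0 .
\]
By \eqref{bv} there are $t_k\to0$ such that the oscillation of $\theta$ on $\alpha_{t_k}(z)$ tends to $0$. For large $k$ this curve meets both arcs, at points which differ from $z$ and converge to $z$.
\end{proof}

\medskip
{\bf 4.} In this step we show that, up to a small error, the right side of \eqref{star} is carried by a set of finite length.

We keep $o$ and $T$ fixed. Let $\mu$ be a weak limit of $\mu_\tau$ along a sequence $\tau\to1$. For $\eps\in(0,1)$ put
\[
Y_r=\{y\in E\cap A:e_r(y)\ge\eps r\}.
\]

\begin{lemma}\label{sharp}
If $y\in Y_r$, then $\mu(\bar B_r(y))\ge\dfrac T{12r}\,m\big(E\cap B_{\eps r/10}(y)\big)$.
\end{lemma}

\begin{proof}
Define $\psi$ on $E$ by
\[
\psi=\Big(d_o-d_o(y)-\big(1-\tfrac\eps2\big)d_y+\tfrac{\eps r}4\Big)_+\quad\text{on }E\cap\bar B_r(y),
\]
and by $\psi=0$ elsewhere. On $E\cap S_r(y)$ the expression in parentheses is at most $-\eps r/4$, because $y\in Y_r$. So $\psi$ is continuous. Moreover $0\le\psi\le\eps r$, and $\psi\ge\eps r/20$ on $E\cap B_{\eps r/10}(y)$.

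Along a geodesic in $E$ which starts at $o$, the function $\psi$ increases at rate at least $\eps/2$ wherever it is positive. In particular it never decreases. Since $b_\tau\le1$, for $\tau$ close to $1$ we get
\[
\int\psi\,d\mu_\tau\ge\int\frac{\psi(\gamma_1)-\psi(\gamma_\tau)}{1-\tau}\,d\Pi
\ge\frac\eps2\cdot\frac T6\;m\big(E\cap B_{\eps r/10}(y)\big).
\]
Pass to the limit and use $\psi\le\eps r$.
\end{proof}

By Lemma \ref{sharp} and \eqref{thick} there is $\lambda>0$, independent of $r$, such that $\mu(\bar B_r(y))\ge4\lambda r$ for all $y\in Y_r$. Put
\[
\Sigma=\Big\{z:\limsup_{s\to0}\frac{\mu(B_s(z))}s\ge\lambda\Big\}.
\]
Since $\mu$ is finite, $\HH^1(\Sigma)<\infty$ by the density theorem \cite[Section 2.4]{AT}. If $z\notin\Sigma$, then $d(z,Y_r)>r$ for all small $r$.

By doubling there is a number $L$, independent of $r$, such that closed $r$-balls with $\eps r/10$-separated centers in $A$ overlap at most $L$ times. Choose a compact set $\Sigma'\subset\Sigma$ with $\mu(\Sigma\setminus\Sigma')\le\eps/L$.

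Now let $g$ vanish in a neighborhood of $\Sigma'$. Let $Z_r$ be the closed $r$-neighborhood of $Y_r\cap\supp g$. Each point outside $\Sigma\setminus\Sigma'$ lies outside $Z_r$ for all small $r$. Hence $\limsup_{r\to0}\mu(Z_r)\le\eps/L$. Summing Lemma \ref{sharp} over a maximal $\eps r/10$-separated subset of $Y_r\cap\supp g$ gives
\[
m(Y_r\cap\supp g)\le\frac{12Lr}T\,\mu(Z_r).
\]
We have $e_r\le r$ on $Y_r$, and $e_r\le\eps r$ on $N_r\setminus Y_r$. Therefore \eqref{star} and \eqref{dead} yield
\begin{equation}\label{small}
\int J_g(t)\,dt\le C_T\,\eps,\qquad C_T=4a_2\,\frac{12+5\kappa(T)}T .
\end{equation}
The constant $C_T$ depends neither on $g$ nor on $\eps$.

\medskip
{\bf 5.} We deduce that $\theta$ is essentially constant on almost every circle.

Let $t\in(T/4,T/2)$ be such that $\theta$ has bounded variation along $\alpha_t$. At each $z\in\alpha_t$ the two one-sided limits of $\theta$ along $\alpha_t$ exist. They agree by Lemma \ref{nojump}. Call their common value $\bar\theta(z)$. The function $\bar\theta$ is continuous on $\alpha_t$, and it equals $\theta$ outside a countable set.

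Choose functions $g_i$ as in Step 4 which equal $1$ at all points of $\{T/4\le d_o\le T/2\}$ at distance at least $1/i$ from $\Sigma'$. By \eqref{eil}, the set $\alpha_t\cap\Sigma'$ is finite for a.e.\ $t$. Every compact subarc of $\alpha_t\setminus\Sigma'$ lies in $\{g_i=1\}$ for large $i$. By \eqref{arcs} and the continuity of $\bar\theta$,
\[
\osc_{\alpha_t}\bar\theta\le\liminf_{i\to\infty}J_{g_i}(t).
\]
By \eqref{small} and Fatou's lemma, the integral of the right side over $(T/4,T/2)$ is at most $C_T\eps$. Since $\eps$ and $T$ are arbitrary, $\bar\theta$ is constant on $\alpha_t$ for a.e.\ $t<T_0/2$.

\medskip
{\bf 6.} It remains to compare different circles.

Call a curve $\alpha_t(o)$ \emph{good} if it has the properties obtained in Step 5, and call the constant $\bar\theta$ its \emph{value}. Every interior point is surrounded by arbitrarily small good curves. By Lemma \ref{nojump}, good curves with a common point have the same value.

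Let $\alpha$ and $\alpha'$ be good curves, and join them by a path in the interior of $X$. Cover the path by finitely many Jordan domains which meet it and are bounded by good curves. Take the domains so small that none contains $\alpha$ or $\alpha'$, and that any two which overlap lie in a common planar chart. Discard those contained in others. Two of the remaining domains which overlap have intersecting boundaries. So the union of the boundaries is connected, and it meets both $\alpha$ and $\alpha'$. Thus all good curves have the same value $c_0\in(0,\infty)$.

Finally, let $x$ be an interior point with $\theta(x)<\infty$ which lies in the interior of a geodesic. By Step 0, almost every point is of this kind. For a.e.\ small $t$ the good curve $\alpha_t(x)$ meets the geodesic on both sides of $x$. Hence
\[
\HH^1\big(\{\theta=c_0\}\cap S_t(x)\big)\ge2t .
\]
By \eqref{eil}, $m(\{\theta=c_0\}\cap B_s(x))\ge c_0s^2/2$ for small $s$. On the other hand $m(B_s(x))\le\theta(x)v(s)$. So $x$ is not a density point of $\{\theta\ne c_0\}$. This set therefore has measure zero, and $m=\theta\HH^2=c_0\HH^2$. \qed

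\section{Finsler metrics in higher dimensions}\label{sec:finsler}

We prove Theorem \ref{finsler-thm}. The lower bound for the volume of balls now comes from straight lines in a chart. The computation in Step 2 is related to the estimate for $BV$ metrics in \cite{KLP} and to the commutator estimate of \cite{CET}. Step 1 removes the need for any regularity of the measure.

\medskip
{\bf 0.} The charts are locally bi-Lipschitz, so $m\ll\HH^n$ by Lemma \ref{auto}. Fix a chart $U$ and write $m=\rho\,dx$ on it. Since $F$ is continuous, $\theta=\rho Z$ a.e., where
\[
Z(x)=\frac{|\{\xi:F(x,\xi)\le1\}|}{\omega_n}=a_n\int_{\R^n}\big(1-F(x,\xi)\big)_+^2\,d\xi .
\]
The function $\rho$ is locally integrable and locally bounded away from zero. So $\log\rho$ and $\log\theta$ are locally integrable.

Fix $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$. For small $r$ put
\[
\omega(x,y)=\zeta(x)\zeta(y)k_r(x,y),\qquad w(x)=\int\omega(x,y)\,dy .
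\]

\medskip
{\bf 1.} Where $w(x)>0$ we have
\[
u_r(x)\ge\int_{\{\zeta>0\}}\frac{\omega(x,y)}{w(x)}\cdot\frac{w(x)\rho(y)}{\zeta(x)\zeta(y)}\,dy .
\]
Apply Jensen's inequality to the logarithm, multiply by $w(x)$ and integrate. Since $\omega$ is symmetric, we obtain
\[
\int w\log u_r\,dx\ge\int w\log\frac{w\rho}{\zeta^2}\,dx .
\]
Consequently
\begin{equation}\label{jensen}
\int w\log\frac\theta{u_r}\,dx\le\int w\log\frac{\zeta^2Z}w\,dx\le\int\zeta^2Z\,dx-\int w\,dx .
\end{equation}
The right side does not involve $m$.

\medskip
{\bf 2.} We claim that the right side of \eqref{jensen} is at most $o(r)$.

Put $k(t)=(1-t)_+^2$ and $F_\tau=F(x+\tau r\xi,\xi)$. Comparison with the straight segment gives $d(x,x+r\xi)\le r\int_0^1F_\tau\,d\tau$. The function $k$ is nonincreasing, and $k(t)-t^2$ is concave. Hence
\[
k\Big(\frac{d(x,x+r\xi)}r\Big)\ge\int_0^1k(F_\tau)\,d\tau-\int_0^1(F_\tau-F_0)^2\,d\tau .
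\]
Choose $R$ such that $F(z,\xi)\ge1$ whenever $|\xi|\ge R$ and $z$ is near $\supp\zeta$. Multiply the last inequality by $a_n\zeta(x)\zeta(x+r\xi)$ and integrate over $x$ and over $|\xi|\le R$. The left side becomes at most $\int w\,dx$. By \eqref{half}, the last term contributes $o(r)$.

In the remaining term substitute $z=x+\tau r\xi$. We have
\[
\int_0^1\zeta(z-\tau r\xi)\,\zeta(z+(1-\tau)r\xi)\,d\tau=\zeta(z)^2+O(r^2),
\]
because the linear terms integrate to zero. So this term equals $\int\zeta^2Z\,dz+O(r^2)$, and the claim follows.

\medskip
{\bf 3.} Let $B$ be a Euclidean ball with $\zeta=1$ near $\bar B$. For small $r$ we have $w\ge c>0$ on $B$, and $w\le C$ everywhere. By \eqref{deficit}, \eqref{jensen} and Step 2,
\[
\int_B\delta(x,r/2)\,dx=o(r).
\]
By \eqref{dlog} this gives $\int_B|\nabla\log u_{r/2}|\,dx\to0$. Since $c\le u_r\le C\theta$, the functions $\log u_r$ converge to $\log\theta$ in $L^1(B)$. Hence $\theta$ is a.e.\ constant on $B$. Such balls cover a connected set of full measure, so $m$ is a constant multiple of $\HH^n$. \qed

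\end{document}
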